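\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
{\large\bf A Bahri--Coron theorem\\ for critical anisotropic equations.\\[2ex]
Un th\'eor\`eme de Bahri--Coron\\ pour des \'equations anisotropes critiques.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Keywords:} anisotropic Sobolev inequalities, critical exponent, concentration-compactness, topology of the domain.

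\begin{abstract}
We solve the pure critical Dirichlet problem
$$-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=u^{p^*-1}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
with unequal exponents $1<p_i<p^*$, under a topological assumption on the smooth bounded domain $\Omega$. Suppose that the smallest exponent occurs in one direction only. Then a nontrivial nonnegative solution exists whenever $\Omega$ has nonzero integral homology in some positive degree and is in general position with respect to that direction. Almost every rotation puts $\Omega$ in general position. A repeated smallest exponent is allowed under a condition on the slices of $\Omega$. The proof needs no classification of the entire solutions. It rests on a non-concentration principle produced by the anisotropy itself.

\begin{center}{\bf R\'esum\'e}\end{center}
Nous r\'esolvons le probl\`eme de Dirichlet anisotrope purement critique dans les domaines born\'es r\'eguliers, en position g\'en\'erale, dont l'homologie enti\`ere r\'eduite n'est pas nulle, lorsque le plus petit exposant n'appara\^it que dans une direction. La preuve n'utilise aucune classification des solutions enti\`eres. Elle repose sur un principe de non-concentration d\^u \`a l'anisotropie.
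\end{abstract}

\section{Introduction.}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with $C^\infty$ boundary. We look for nontrivial solutions of
\begin{equation}\label{P}
-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=u^{p^*-1},\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Writing $p_-=\min_ip_i$ and $p_+=\max_ip_i$, we assume throughout that
\begin{equation}\label{exp}
\sum_{i=1}^N\frac1{p_i}>1,\qquad p^*=\frac{N}{\sum_{i=1}^N\frac1{p_i}-1},\qquad 1<p_-<p_+<p^*.
\end{equation}

In the whole space this equation was solved by El Hamidi and Rakotoson \cite{ER}. They constructed extremal functions for the Sobolev inequality of Troisi \cite{Tr}, with the aim of identifying the critical level of problems such as (\ref{P}). The decay of these functions was obtained by V\'etois \cite{V3}. In bounded domains, Fragal\`a, Gazzola and Kawohl \cite{FGK} treated subcritical powers and found an obstruction of Pohozaev type. Alves and El Hamidi \cite{AE} added a subcritical term to the critical one, and El Hamidi and V\'etois \cite{EV} described the loss of compactness. We know of no earlier existence theorem for (\ref{P}) itself under (\ref{exp}), even for a domain with a small hole.

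For $p_1=\dots=p_N=2$ the picture is classical. There is no solution in a starshaped domain \cite{Po}, and there is one in an annulus \cite{KW} or in a domain with a small hole \cite{Co}. Bahri and Coron \cite{BC} proved that a solution exists as soon as $H_j(\Omega;\Z_2)\ne0$ for some $j\ge1$. For the $p$-Laplacian, symmetric domains and small holes are treated in \cite{MP,MSS}, and the question of a general topological theorem is raised in \cite{MSS}.

The argument of \cite{BC} uses the complete list of positive solutions of the limit problems. That list shows that compactness fails only at integer multiples of one level, and it gives the formula for the bubbles on which all the estimates are based. With unequal exponents no formula is available, and we have no such list in general. Moreover, anisotropic blow-ups of $\Omega$ need not be half-spaces \cite{V1}.

We prove a Bahri--Coron theorem for (\ref{P}) without this information. The key is that a solution which is small in a cylinder parallel to the directions of exponent $p_-$ vanishes identically in a thinner cylinder. A concentrated solution therefore splits \emph{exactly} into pieces, each supported near one slice of $\Omega$, and a Pohozaev argument can be applied to each piece. This remains true when an absorption term of any size is added to the equation. We read the coefficient of that term as a Lagrange multiplier. It follows that the set of concentrated functions is invariant under a suitable descent flow. If (\ref{P}) had no nontrivial solution, whole sublevel sets could then be pushed into this set, whatever the bubbles are. An energy estimate shows that this is incompatible with the topology of $\Omega$.

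The use of barycenter spaces and of an energy drop for a large number of bubbles is due to Bahri and Coron \cite{BC}. Mapping concentrated functions to barycenters through their densities is familiar from \cite{DM}. Vanishing phenomena caused by anisotropy appear in \cite{AS,V2,V3}, and the fact that a bubble placed on a positive function has lower energy is classical, see for instance \cite{Ta}. What is new is the Main Lemma below and its use in place of energy quantization.

We work in the reflexive space $W$ obtained by completing $C_c^\infty(\Omega)$ for the norm $\|u\|=\sum_i\|\partial_iu\|_{p_i}$. Its elements are extended by zero. It embeds continuously in $L^{p^*}$ \cite{Tr}, and compactly in $L^s$ for $s<p^*$. Solutions are always weak solutions in $W$. The analogous space on $\R^N$ is $\mathcal D^{1,\vec p}(\R^N)$. We set
$$q=p^*,\qquad r=p_-,\qquad \alpha_i=\frac q{p_i}-1>0,\qquad \gamma=1-\Big(\sum_i\frac1{p_i}\Big)^{-1}\in(0,1),$$
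so that $\sum_i\alpha_i=q$, and
$$E_i(u)=\int|\partial_iu|^{p_i},\qquad E=\sum_i\frac{E_i}{p_i},\qquad M(u)=\int u_+^q,\qquad J=E-\frac Mq .$$
Integrals are over $\R^N$ unless otherwise indicated. The functionals $E_i$ and $M$ are invariant under
$$D_\lambda u(x)=\lambda u(\lambda^{\alpha_1}x_1,\dots,\lambda^{\alpha_N}x_N),\qquad\lambda>0.$$
We order the variables so that $p_1=\dots=p_d=p_-<p_i$ for $i>d$, and write $x=(y,z)\in\R^d\times\R^{N-d}$. Thus $1\le d<N$. The outer unit normal of $\Omega$ is $\nu$.

\section{Existence of a solution in domains with nontrivial homology}

For $x^0\in\R^N$ let $X_{x^0}(x)=\big(\alpha_i(x_i-x_i^0)\big)_{1\le i\le N}$. We call a compact set $A\subset\Ob$ \emph{admissible} if there is $x^0$ such that $X_{x^0}\cdot\nu>0$ on $A\cap\partial\Omega$. Our geometric assumption is:
\begin{itemize}
\item[(H)] for every $z\in\R^{N-d}$, every connected component of the slice $\Ob\cap(\R^d\times\{z\})$ is admissible.
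\end{itemize}

\begin{theo}\label{t1}
Assume (\ref{exp}) and {\rm(H)}. If $H_j(\Omega;\Z)\ne0$ for some $j\ge1$, then (\ref{P}) has a nontrivial solution.
\end{theo}

When $d=1$, condition (H) is only a matter of general position. Call $e\in S^{N-1}$ \emph{singular} for $\Omega$ if some line parallel to $e$ is tangent to $\partial\Omega$ at points $\xi_1,\dots,\xi_l$ such that $0$ lies in the convex hull of $\nu(\xi_1),\dots,\nu(\xi_l)$. Call $e$ \emph{regular} otherwise.

\begin{coro}\label{c1}
Assume (\ref{exp}), $p_1<p_i$ for all $i\ge2$, and $H_j(\Omega;\Z)\ne0$ for some $j\ge1$. If the first coordinate vector $e_1$ is regular for $\Omega$, then (\ref{P}) has a nontrivial solution. The regular directions form an open set of full measure. In particular, (\ref{P}) has a nontrivial solution in $\mathcal R\Omega$ for all $\mathcal R$ in an open subset of $SO(N)$ of full measure.
\end{coro}

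\begin{remark}
Every direction is regular for a convex domain with one smooth convex hole, of any size and position. For any $d\le N-2$, the domain $\{|y|^2+(|z|-2)^2<1\}$ satisfies the assumptions of Theorem \ref{t1}.
\end{remark}

We first recall what we need about the Sobolev inequality. Let $S>0$ be the infimum of $E$ over the functions of $\mathcal D^{1,\vec p}(\R^N)$ with $\|u\|_q=1$. The change of variables $x_i\mapsto b^{1/p_i}x_i$ multiplies $E$ by $b^{1-\sum1/p_i}$ and $\|u\|_q^q$ by $b^{-\sum 1/p_i}$. Hence
\begin{equation}\label{sob}
E(u)\ge S\,\|u\|_q^{\gamma q}\qquad\text{for all }u\in\mathcal D^{1,\vec p}(\R^N).
\end{equation}
The critical level is
$$c=\max_{t\ge0}\Big(St^\gamma-\frac tq\Big)>0,$$
and we denote by $m$ the point where this maximum is attained.

\begin{lem}[El Hamidi--Rakotoson \cite{ER}, V\'etois \cite{V3}]\label{lU}
There is a nonnegative $U\in\mathcal D^{1,\vec p}(\R^N)$ with $J'(U)=0$ and $J(U)=c$. It is bounded and Lipschitz, it belongs to $L^{q-1}(\R^N)$, and
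$$U(x)\le C|x_i|^{-\beta_i}\quad\text{with }\alpha_i\beta_i>1,\qquad i=1,\dots,N.$$
\end{lem}

\begin{proof}
By \cite[Section 2]{ER}, the infimum $S$ is attained by a nonnegative function. Dilating it as above, we obtain $U$ with $M(U)=m$ and equality in (\ref{sob}). Then $J(U)=c$. Since $U$ minimizes $E-S\|\cdot\|_q^{\gamma q}$ and $\gamma Sm^{\gamma-1}=1/q$, we have $J'(U)=0$.

Put $p_*=(N-1)q/N<q$. By \cite[Lemma 3.1]{V3}, $U\in W^{1,\infty}\cap L^s$ for all $s>p_*-1$. Theorems 1.1--1.3 of \cite{V3}, which cover the cases $p_+<p_*$, $p_+=p_*$ and $p_+>p_*$, give $\tilde q\in(p_+,q)$ with the following property. For each $i$, either $U$ vanishes for large $|x_i|$, or $U^{\tilde q}\le C|x_i|^{-\tilde qp_i/(\tilde q-p_i)}$. We take $\beta_i=p_i/(\tilde q-p_i)$.
\end{proof}

The next lemma is the anisotropic form, given in \cite{ER}, of the concentration-compactness lemma of Lions \cite{Li}. We need it with the exponent $\gamma$, so we include the proof.

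\begin{lem}\label{lcc}
Let $(u_n)$ be bounded in $W$, with $(u_n)_+\to0$ in $L^r$. Suppose that $(u_n)_+^q\rightharpoonup\fm$ and $\sum_i|\partial_iu_n|^{p_i}/p_i\rightharpoonup\fe$ as measures on $\Ob$. Then $\fm=\sum_jm_j\delta_{\xi_j}$ with at most countably many distinct points $\xi_j$, and $\fe(\{\xi_j\})\ge Sm_j^\gamma$.
\end{lem}

\begin{proof}
By interpolation, $(u_n)_+\to0$ in each $L^{p_i}$. Let $\varphi$ be smooth with $0\le\varphi\le1$. Applying (\ref{sob}) to $\varphi(u_n)_+$ gives $S(\int\varphi^q\,d\fm)^\gamma\le\int\varphi\,d\fe$. So $S\fm(A)^\gamma\le\fe(A)$ for compact sets $A$, and then for Borel sets. The complement of the atoms of $\fe$ can be partitioned into sets of arbitrarily small $\fe$-measure. Since $1/\gamma>1$, it is $\fm$-negligible.
\end{proof}

Let $\cO=\{u\in W:u_+\ne0\}$. For $u\in\cO$, the function $t\mapsto J(tu)$ has a unique positive critical point $\tau(u)$, which is its strict maximum. It solves $\sum_i\tau^{p_i-q}E_i(u)=M(u)$, so $\tau$ is of class $C^1$. We define
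$$\Phi(u)=J(\tau(u)u),\qquad \Theta(u)=\int(\tau(u)u_+)^r,\qquad \pi_u=\frac{u_+^q\,dx}{M(u)} .$$
These are invariant under $u\mapsto tu$, $t>0$. The functionals $\Phi$ and $\Theta$ are of class $C^1$, and $\Phi\ge c$ by (\ref{sob}). On the Nehari manifold $\cN=\{u\in\cO:\tau(u)=1\}$ we have $M=\sum_iE_i$ and $\Phi=\sum_i(1/p_i-1/q)E_i$. Consequently, for every $L$,
\begin{equation}\label{bds}
\|u\|,\ M(u)\text{ and }\sum_iE_i(u)\text{ lie between positive constants on }\cN\cap\{\Phi\le L\}.
\end{equation}
Small values of $\Theta$ express concentration, in the following sense.

\begin{lem}\label{latom}
Let $1\le t<t'$ and $\rho>0$. There is $\delta>0$ such that, if $\Phi(u)\le tc$ and $\Theta(u)\le\delta$, then $\pi_u(B(\xi,\rho))>1/t'$ for some $\xi\in\Ob$.
\end{lem}

\begin{proof}
Otherwise there are $u_n\in\cN$ with $\Phi(u_n)\le tc$ and $\Theta(u_n)\to0$ for which the conclusion fails. Along a subsequence, Lemma \ref{lcc} applies. By (\ref{bds}), $|\fm|=\sum_jm_j>0$. Let $m_1$ be the largest weight, and choose $s$ with $s^qm_1=m$. Lemma \ref{lcc}, applied to $su_n$, gives
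$$tc\ge\limsup_nJ(su_n)\ge S\sum_j(s^qm_j)^\gamma-\frac{s^q|\fm|}q\ge\frac{|\fm|}{m_1}\Big(Sm^\gamma-\frac mq\Big)=\frac{|\fm|}{m_1}\,c .$$
Thus $\liminf_n\pi_{u_n}(B(\xi_1,\rho))\ge m_1/|\fm|\ge1/t$, a contradiction.
\end{proof}

We now construct the test functions. For a compact metric space $Y$, let $B_k(Y)$ be the space of probability measures on $Y$ with at most $k$ points in their support, with the weak topology.

Fix a compact set $K\subset\Omega$ such that the inclusion $K\to\Ob$ is a homotopy equivalence. Fix $\ell>0$ and $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ on $K+[-\ell,\ell]^N$. After a translation we may assume that $U\ge2\omega>0$ on $2Q$, where $Q$ is an open cube centered at $0$.

Let $t_k$ be the supremum of $D_kU$ outside $(-\ell,\ell)^N$. By Lemma \ref{lU}, $t_k\le C\sum_ik^{1-\alpha_i\beta_i}\to0$. Put $v_k=(D_kU-t_k)_+$. For $\sigma=\sum_{j=1}^k\theta_j\delta_{\xi_j}\in B_k(K)$ and $\lambda\ge1$, define
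$$g_{\sigma,\lambda}=\Big(k\sum_{j=1}^k\theta_j\,(D_\lambda v_k)(\cdot-\xi_j)^q\Big)^{1/q}\in\cO .$$
This does not depend on the way $\sigma$ is written. The map $(f_1,\dots,f_k)\mapsto(\sum_j|f_j|^q)^{1/q}$ is continuous from $W^k$ to $W$, by the chain rule and dominated convergence. Hence $g_{\sigma,\lambda}$ is continuous in $(\sigma,\lambda)$.

\begin{lem}\label{ltest}
There are $s_0,c_1>0$ and a sequence $\eps_k\to0$ such that, for all large $k$ and all $\sigma\in B_k(K)$,
\begin{align}
\Phi(g_{\sigma,\lambda})&\le kc+\eps_k&&\text{for }\lambda\ge1,\label{up1}\\
\Phi(g_{\sigma,1}+s\phi)&\le kc+\eps_k-c_1s&&\text{for }0\le s\le s_0.\label{up2}
\end{align}
\end{lem}

\begin{proof}
All constants in this proof are independent of $k$. We have $E_i(v_k)\le E_i(U)$, and by convexity
$$M(v_k)\ge M(U)-qt_k\int(D_kU)^{q-1}=M(U)-\frac{qt_k}k\int U^{q-1}.$$
Set $\eps_k=2^qt_k\int U^{q-1}$. Then $J(bv_k)\le J(bU)+(b/2)^q\eps_k/k$ for all $b\ge0$. The function $b\mapsto J(bU)$ has its strict maximum $c$ at $b=1$, and $J(bU)/b^q\to-M(U)/q$ as $b\to\infty$. So there is $c_0>0$ such that, for large $k$,
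\begin{equation}\label{one}
J(bv_k)\le c+\frac{\eps_k}k\ \ \text{for all }b\ge0,\qquad J(bv_k)\le c-c_0(1+b^q)\ \ \text{for }b\notin[\tfrac12,2].
\end{equation}

Let $t>0$. Put $b_j=t(k\theta_j)^{1/q}$, $f_j=b_j(D_\lambda v_k)(\cdot-\xi_j)$ and $f=tg_{\sigma,\lambda}$. Then $f^q=\sum_jf_j^q$, so $M(f)=\sum_jM(f_j)$. Where $f>0$, let $w_j=f_j^q/f^q$. These numbers add up to $1$, and $\partial_if=\sum_{f_j>0}w_j\,w_j^{-1/q}\partial_if_j$. Jensen's inequality gives
$$|\partial_if|^{p_i}\le\sum_jw_j^{1-p_i/q}\,|\partial_if_j|^{p_i}.$$
For $j\ne l$, the smaller of $f_j$ and $f_l$ has weight at most $1/2$. Hence, with $c_2=1-2^{p_+/q-1}>0$,
\begin{equation}\label{sub}
J(f)\le\sum_jJ(f_j)-c_2\max_{j\ne l}E\big(\min(f_j,f_l)\big).
\end{equation}
Together with (\ref{one}), this proves (\ref{up1}).

Now let $\lambda=1$ and $0\le s\le1$. Since $\phi=1$ on the support of $f$, we have $E(f+ts\phi)=E(f)+E(ts\phi)$. Therefore
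\begin{equation}\label{back}
J(f+ts\phi)\le J(f)+Cs^r(1+t^q)-ts\int f^{q-1}.
\end{equation}
Let $Q_k=\{x:(k^{\alpha_i}x_i)_i\in Q\}$. Then $|Q_k|=k^{-q}|Q|$, and $v_k\ge\omega k$ on $2Q_k$ for large $k$. Note also that $\min_jb_j\le t\le\max_jb_j$. We distinguish three cases.

\emph{Case 1: some $b_j$ lies outside $[\frac12,2]$.} Either $\max_jb_j>2$, and we apply the second bound in (\ref{one}) to the largest $b_j$, or else $t\le2$. In both situations $J(f)\le kc+\eps_k-c_3(1+t^q)$, with $c_3=c_0/(1+2^q)$.

\emph{Case 2: all $b_j$ lie in $[\frac12,2]$, and two of the boxes $\xi_j+Q_k$ meet.} The corresponding functions $f_j$ and $f_l$ are both at least $\omega k/2$ on a translate of $Q_k$. By (\ref{sob}) and (\ref{sub}),
$$J(f)\le kc+\eps_k-c_2S\big((\omega/2)^q|Q|\big)^\gamma .$$

\emph{Case 3: all $b_j$ lie in $[\frac12,2]$, and the boxes are disjoint.} Then $J(f)\le kc+\eps_k$ and
$$\int f^{q-1}\ge k\Big(\frac{\omega k}2\Big)^{q-1}k^{-q}|Q|=\Big(\frac\omega2\Big)^{q-1}|Q| .$$

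In Cases 2 and 3 we have $t\in[\frac12,2]$. Since $r>1$, in each case (\ref{back}) gives $J(f+ts\phi)\le kc+\eps_k-c_1s$ for $s\le s_0$, if $s_0$ and $c_1$ are small enough. Taking the supremum over $t$ proves (\ref{up2}).
\end{proof}

The deformation argument will lead to the equations
\begin{equation}\label{Pmu}
-\sum_{i=1}^Na_i\,\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)+\mu u^{r-1}=a_0u^{q-1}\ \text{ in }\Omega,\qquad u\in W,\ u\ge0,
\end{equation}
where $a_0,\dots,a_N\in[1,q]$ and $\mu\ge0$. Their solutions cannot concentrate.

\begin{mainlem}
Assume {\rm(H)}. For every $L>0$ there is $\delta_0>0$, independent of $a_0,\dots,a_N$ and $\mu$, such that every nontrivial solution of (\ref{Pmu}) with $\mu>0$ and $\int u^q\le L$ satisfies $\int u^r>\delta_0$.
\end{mainlem}

Its proof requires two lemmas. The first is the only place where the inequality $p_-<p_+$ is essential. We write $Z(z_0,\rho)=\R^d\times B(z_0,\rho)$.

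\begin{lem}\label{lvan}
For every $\rho>0$ there is $\eps>0$, depending only on $\rho$, $\Omega$ and the $p_i$, with the following property. If $u$ solves (\ref{Pmu}) and $\int_{Z(z_0,\rho)}u^q\le\eps$, then $u=0$ in $Z(z_0,\rho/2)$.
\end{lem}

\begin{proof}
Let $\rho_n=\frac\rho2(1+2^{-n})$ and
$$Y_n=\int_{Z(z_0,\rho_n)}\Big(u^q+\sum_{i>d}u^{p_i}\Big).$$
Take a smooth $\zeta=\zeta(z)$ with $0\le\zeta\le1$, equal to $1$ on $B(z_0,\rho_{n+1})$, supported in $B(z_0,\rho_n)$, and with $|\nabla\zeta|\le C2^n/\rho$. Test (\ref{Pmu}) with $w=\zeta^{p_+}u$ and discard the term containing $\mu$. Since $\partial_i\zeta=0$ for $i\le d$, Young's inequality gives
$$\sum_i\int\zeta^{p_+}|\partial_iu|^{p_i}\le C2^{np_+}Y_n,\qquad\text{and so}\qquad E(w)\le A_n:=C2^{np_+}Y_n .$$
Here and below, $C$ may depend on $\rho$.

The Poincar\'e inequality in the variable $x_1$ gives $\int w^{r}\le CA_n$, and (\ref{sob}) gives $\int w^q\le CA_n^{1/\gamma}$. By H\"older's inequality, for $\theta\in(0,1]$,
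$$\int w^{(1-\theta)r+\theta q}\le CA_n^{1+\theta(1/\gamma-1)}.$$
All the exponents in $Y_{n+1}$ belong to $(r,q]$. So there is $\kappa>0$ such that $Y_{n+1}\le CA_n^{1+\kappa}$ whenever $A_n\le1$.

Put $b=2^{p_+(1+\kappa)/\kappa}$. If $Y_0$ is small enough, induction gives $A_n\le1$ and $Y_n\le b^{-n}Y_0$ for all $n$. Finally, $Y_0$ is small with $\eps$, because $\Omega$ is bounded.
\end{proof}

The second lemma is an inequality of Pohozaev type, in the spirit of \cite{FGK}. We prove it by convexity, so that no regularity of $\nabla u$ is required.

\begin{lem}\label{lpoh}
Let $u$ solve (\ref{Pmu}) with $\mu>0$. If $u$ vanishes outside an admissible set $A$, then $u=0$.
\end{lem}

\begin{proof}
We first check that $u\in L^s$ for every $s<\infty$, by the truncation argument of \cite{FGK,ER}. For $a,\Lambda>0$ let $h=\min(u^a,\Lambda)$ and $w=uh$. Testing with $uh^{p_j}$ gives $\int h^{p_j}|\partial_ju|^{p_j}\le q\int u^qh^{p_j}$. We have $|\partial_jw|\le(1+a)h|\partial_ju|$ and $u^qh^{p_j}=u^{q-p_j}w^{p_j}$. Splitting the last integral at a level $R$, we obtain
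$$\|\partial_jw\|_{p_j}\le C(a,R,u)+C(a)\Big(\int_{u>R}u^q\Big)^{\frac1{p_j}-\frac1q}\|w\|_q .$$
Sum over $j$, use $\|w\|_q\le C\|w\|$, and take $R$ large. This bounds $\|w\|_q$ independently of $\Lambda$. Hence $u^{1+a}\in L^q$.

Let $X=X_{x^0}$ satisfy $X\cdot\nu>0$ on $A\cap\partial\Omega$, and let $\Psi_s$ be its flow. Put $u_s=e^s\,u\circ\Psi_s$. This function vanishes outside $\Psi_{-s}(A)$. The field $-X$ points strictly inward on the compact set $A\cap\partial\Omega$. So there is $\kappa>0$ such that, for small $s>0$,
\begin{equation}\label{inward}
\Psi_{-s}(A)\subset\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\kappa s\}.
\end{equation}
Thus $u_s\in W$. Up to translations $u_s$ is $D_{e^s}u$, so $E_i(u_s)=E_i(u)$. By convexity of the $E_i$ and by (\ref{Pmu}),
$$0=\sum_i\frac{a_i}{p_i}\big(E_i(u_s)-E_i(u)\big)\ge\int\big(a_0u^{q-1}-\mu u^{r-1}\big)(u_s-u).$$
Since $u\in W^{1,r}(\R^N)$ has compact support, $(u_s-u)/s\to u+X\cdot\nabla u$ in $L^r$. Using the first step and $\operatorname{div}X=q$, we find for every $b>1$
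\begin{equation}\label{deriv}
\lim_{s\downarrow0}\frac1s\int u^{b-1}(u_s-u)=\Big(1-\frac qb\Big)\int u^b .
\end{equation}
Taking $b=q$ and $b=r$, we conclude that $0\ge\mu\,(q/r-1)\int u^r$.
\end{proof}

\noindent{\bf End of the proof of the Main Lemma.}
Suppose that there are nontrivial solutions $u_n$ of equations (\ref{Pmu}), with $\mu_n>0$, $\int u_n^q\le L$ and $\int u_n^r\to0$. Testing with $u_n$ shows that $(u_n)$ is bounded in $W$. So Lemma \ref{lcc} applies along a subsequence.

Testing with $\varphi u_n$, for smooth $\varphi\ge0$, and using $u_n\to0$ in each $L^{p_i}$, we obtain $\fe\le q\,\fm$. Hence $Sm_j^\gamma\le qm_j$, and $\fm$ has finitely many atoms. Let $F\subset\R^{N-d}$ be the finite set of their $z$-coordinates.

If $z_0\notin F$, then $\int_{Z(z_0,\rho)}u_n^q\to0$ for some $\rho>0$. By Lemma \ref{lvan}, $u_n=0$ in $Z(z_0,\rho/2)$ for large $n$. By compactness, given any neighborhood in $\Ob$ of
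$$A=\Ob\cap(\R^d\times F),$$
the function $u_n$ vanishes outside this neighborhood for large $n$.

By (H) and the continuity of $\nu$, each connected component of $A$ has an admissible compact neighborhood in $\Ob$. In a compact metric space, every neighborhood of a component contains a set that is open, closed and contains that component. So $A$ is a finite disjoint union of compact sets, each lying in the interior, relative to $\Ob$, of an admissible set. These compact sets have pairwise disjoint admissible neighborhoods $A_1,\dots,A_l$ in $\Ob$.

For large $n$, $u_n$ vanishes outside $\bigcup_jA_j$. Let $\chi_j$ be smooth, equal to $1$ near $A_j$ and to $0$ near the other $A_{j'}$. Since $\chi_j$ is locally constant near the support of $u_n$, the function $\chi_ju_n$ solves the same equation as $u_n$. It vanishes outside $A_j$, so it is zero by Lemma \ref{lpoh}. Hence $u_n=0$, a contradiction. \hfill$\square$

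\medskip
We now turn the Main Lemma into a deformation.

\begin{lem}\label{ldef}
Assume {\rm(H)}, and suppose that (\ref{P}) has no nontrivial solution. Let $L\ge c$. For every sufficiently small $\delta>0$ there are $T>0$ and a continuous map $(t,u)\mapsto h_t(u)$ from $[0,T]\times\{\Phi\le L\}$ to $\cO$ such that $h_0(u)=u$ and:
\begin{enumerate}
\item $\Phi(h_t(u))\le\Phi(u)$ for all $t$;
\item if $\Theta(u)\le\delta$, then $\Theta(h_t(u))\le\delta$ for all $t$;
\item $\Theta(h_T(u))\le\delta$ for all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{bds}), $M$ is bounded on $\cN\cap\{\Phi\le L\}$. Let $\delta_0$ be given by the Main Lemma for this bound, and let $\delta\le\delta_0$. Put
$$\mathcal F=\{u\in\cO:\Phi(u)\le L,\ \Theta(u)\ge\delta/2\}.$$
For $u\in\mathcal F$ let $I(u)=[0,1]$ if $\Theta(u)\le\delta$, and $I(u)=\{0\}$ otherwise. We claim that
\begin{equation}\label{slope}
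\inf\big\{\|(1-\theta)\Phi'(u)+\theta\,\Theta'(u)\|_{W'}:\ u\in\mathcal F\cap\cN,\ \theta\in I(u)\big\}>0 .
\end{equation}

Write $\mathcal A_i(u)=-\partial_i(|\partial_iu|^{p_i-2}\partial_iu)$. For $u\in\cN$ we have $\Phi'(u)=\sum_i\mathcal A_i(u)-u_+^{q-1}$. Differentiating the equation that defines $\tau$ gives
$$\Theta'(u)=ru_+^{r-1}+\kappa\Big(\sum_ip_i\mathcal A_i(u)-qu_+^{q-1}\Big),\qquad\kappa=\frac{r\,\Theta(u)}{\sum_i(q-p_i)E_i(u)} .$$
On $\mathcal F\cap\cN$, the number $\kappa$ lies between positive constants, and so does $b=1-\theta+\theta\kappa$. We have
\begin{equation}\label{comb}
\frac{(1-\theta)\Phi'(u)+\theta\,\Theta'(u)}b=\sum_ia_i\mathcal A_i(u)+\mu u_+^{r-1}-a_0u_+^{q-1},
\end{equation}
where
$$a_i=\frac{1-\theta+\theta\kappa p_i}b\in[1,q],\qquad a_0=\frac{1-\theta+\theta\kappa q}b\in[1,q],\qquad \mu=\frac{\theta r}b .$$

Suppose that (\ref{slope}) fails along $(u_n,\theta_n)$. We may assume that $\theta_n\to\theta$, that the coefficients in (\ref{comb}) converge, and that $u_n\to u$ weakly in $W$, strongly in $L^r$ and almost everywhere. As in \cite{BM}, we test (\ref{comb}) with $\max(-1,\min(1,u_n-u))$. This function tends to $0$ weakly in $W$ and strongly in $L^q$. We obtain
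$$\sum_i\int_{|u_n-u|<1}\big(|\partial_iu_n|^{p_i-2}\partial_iu_n-|\partial_iu|^{p_i-2}\partial_iu\big)(\partial_iu_n-\partial_iu)\to0 .$$
So $\nabla u_n\to\nabla u$ almost everywhere along a subsequence, and we can pass to the limit in (\ref{comb}). Testing the limit equation with the negative part of $u$ shows that $u\ge0$. Thus $u$ solves (\ref{Pmu}), and $\int u^r=\lim_n\Theta(u_n)\ge\delta/2$.

If $\theta=0$, then $u$ is a nontrivial solution of (\ref{P}), which is excluded. If $\theta>0$, then $\mu>0$ and $\int u^r\le\delta\le\delta_0$, which contradicts the Main Lemma. This proves (\ref{slope}).

We use (\ref{slope}), (\ref{bds}), homogeneity, and the separation of a segment from a ball in the reflexive space $W'$. They give $\eta>0$ such that every $u\in\mathcal F$ has a vector $V_u\in W$ with
$$\|V_u\|<\|u\|,\qquad\langle\Phi'(u),V_u\rangle>\eta,\qquad\text{and}\quad\langle\Theta'(u),V_u\rangle>\eta\ \text{ if }\Theta(u)\le\delta .$$
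With $V_u$ fixed, these inequalities persist in a neighborhood of $u$. If $\Theta(u)>\delta$, we take this neighborhood inside $\{\Theta>\delta\}$. On the open set $\cO\setminus\mathcal F$ we use the zero vector. A locally Lipschitz partition of unity now gives a field $V$ on $\cO$ such that $\|V(u)\|\le\|u\|$ and $\langle\Phi',V\rangle\ge0$ everywhere, and
$$\langle\Phi',V\rangle\ge\eta\ \text{ on }\mathcal F,\qquad\langle\Theta',V\rangle\ge\eta\ \text{ on }\mathcal F\cap\{\Theta\le\delta\}.$$

Let $h_t$ be the flow of $-V$. Along it $\Phi$ does not increase, and $e^{-t}\|u\|\le\|h_t(u)\|\le e^t\|u\|$. By (\ref{bds}) and homogeneity, $M(u)/\|u\|^q$ is bounded away from zero on $\{\Phi\le L\}$. So trajectories starting in this set exist for all $t\ge0$. They cannot cross the level $\Theta=\delta$ upwards. They cannot remain in $\mathcal F$ up to time $T=L/\eta$, so they reach $\{\Theta<\delta/2\}$ by that time. The three properties follow.
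\end{proof}

The last ingredient is topological.

\begin{lem}\label{ltop}
Let $Y$ be a finite connected polyhedron.
\begin{enumerate}
\item $B_k(Y)$ is a retract of a neighborhood of itself in the space of probability measures on $Y$.
\item If $B_k(Y)$ is contractible for all large $k$, then $H_j(Y;\Z)=0$ for all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $Y$ piecewise linearly in a Euclidean space. The moments of degree at most $2k-1$ determine an element of $B_k(Y)$. They identify $B_k(Y)$ with a compact semialgebraic set. It is therefore triangulable, and so an absolute neighborhood retract. This proves the first statement.

Let $\Sigma$ denote suspension and $SP^k$ the $k$-th symmetric product. Kallel and Karoui \cite{KK} proved that
$$\Sigma B_k(Y)\simeq SP^k(\Sigma Y)/SP^{k-1}(\Sigma Y).$$
If $B_k(Y)$ is contractible for all large $k$, then $SP^\infty(\Sigma Y)$ has the homology of a finite-dimensional complex. By the Dold--Thom theorem \cite{DT}, it is weakly equivalent to the product of the Eilenberg--MacLane spaces $K(H_j(Y;\Z),j+1)$, $j\ge1$. If $G\ne0$ is a finitely generated abelian group and $n\ge2$, then $K(G,n)$ has nonzero homology in infinitely many degrees, with coefficients in a suitable finite field \cite{Ca}. So all these groups $H_j(Y;\Z)$ vanish.
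\end{proof}

\noindent{\bf End of the proof of Theorem \ref{t1}.}
Suppose that (\ref{P}) has no nontrivial solution. The set $\Ob$ is triangulable and homotopy equivalent to $\Omega$. By Lemma \ref{ltop}, it is enough to show that $B_k(\Ob)$ is contractible for all large $k$.

Fix $k\ge2$ such that Lemma \ref{ltest} holds and $\eps_k<\min(c/2,c_1s_0)$. Put
$$L=\big(k+\tfrac12\big)c,\qquad L'=kc+\eps_k-c_1s_0<kc .$$

\emph{Step 1: from measures to barycenters.} For $\rho>0$, let $\cV_j$ be the set of probability measures on $\Ob$ that are carried by at most $j$ balls of radius $6\rho$ centered in $\Ob$. Elements of $\cV_k$ are within Wasserstein distance $6\rho$ of the compact set $B_k(\Ob)$. By Lemma \ref{ltop}, we can fix $\rho$ so that $\cV_k$ retracts onto $B_k(\Ob)$.

Let $\psi$ be continuous, with $0\le\psi\le1$, $\psi=1$ on $B(0,2\rho)$ and $\psi=0$ outside $B(0,3\rho)$. For a probability measure $\pi$ on $\Ob$ and $\theta>0$, set
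$$P_\theta\pi=\frac{(\psi*\pi-\theta)_+\,\pi}{\int(\psi*\pi-\theta)_+\,d\pi}.$$
This is continuous in $(\theta,\pi)$ wherever the denominator is positive. The denominator is positive if some ball of radius $\rho$ has $\pi$-measure greater than $\theta$.

If $\theta\ge1/(j+1)$, the set $\{\psi*\pi>\theta\}$ cannot contain $j+1$ points at mutual distances at least $6\rho$, because $\pi$ has mass $1$. Therefore
\begin{equation}\label{Vj}
P_\theta\pi\in\cV_j\qquad\text{for }\theta\ge\frac1{j+1}.
\end{equation}

\emph{Step 2: a homotopy through concentrated functions.} Choose $\delta$ so small that Lemma \ref{ldef} applies and that, by Lemma \ref{latom}:
\begin{itemize}
\item if $\Phi(u)\le L$ and $\Theta(u)\le\delta$, some ball of radius $\rho$ has $\pi_u$-measure greater than $1/(k+1)$;
\item if $\Phi(u)\le L'$ and $\Theta(u)\le\delta$, some ball of radius $\rho$ has $\pi_u$-measure greater than $1/k$.
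\end{itemize}
As $\lambda\to\infty$, the measure of the support of $g_{\sigma,\lambda}$ tends to $0$, uniformly in $\sigma$. By (\ref{bds}), (\ref{up1}) and H\"older's inequality, $\Theta(g_{\sigma,\lambda})\to0$ uniformly as well. Fix $\lambda_1$ such that $\Theta(g_{\sigma,\lambda_1})\le\delta$ for all $\sigma$, and such that $D_{\lambda_1}v_k$ is supported in $B(0,\rho)$.

We concatenate three homotopies of maps $B_k(K)\to\cO$:
\begin{align*}
&\sigma\mapsto h_t(g_{\sigma,\lambda_1}),&&t\text{ going from }0\text{ to }T,\\
&\sigma\mapsto h_T(g_{\sigma,\lambda}),&&\lambda\text{ going from }\lambda_1\text{ to }1,\\
&\sigma\mapsto h_T(g_{\sigma,1}+s\phi),&&s\text{ going from }0\text{ to }s_0 .
\end{align*}
By Lemmas \ref{ltest} and \ref{ldef}, they all take values in $\{\Phi\le L,\ \Theta\le\delta\}$. The final map $G(\sigma)=h_T(g_{\sigma,1}+s_0\phi)$ satisfies $\Phi\le L'$.

\emph{Step 3: conclusion.} Compose this homotopy with $u\mapsto P_{1/(k+1)}\pi_u$. By (\ref{Vj}), the result is a homotopy in $\cV_k$.

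At its starting point, the image of $\sigma$ is carried by the balls of radius $\rho$ centered at the atoms of $\sigma$. So the segment joining this image to $\sigma$ lies in $\cV_k$.

At its end point, we continue with $P_\theta\pi_{G(\sigma)}$, letting $\theta$ increase from $1/(k+1)$ to $1/k$. This is well defined because $\Phi(G(\sigma))\le L'$. By (\ref{Vj}) it stays in $\cV_k$ and ends in $\cV_{k-1}$. Every element of $\cV_{k-1}$ is joined to a fixed Dirac mass by a segment in $\cV_k$.

Hence the inclusion $B_k(K)\to\cV_k$ is null-homotopic. After retraction, so is the inclusion $B_k(K)\to B_k(\Ob)$. This inclusion is a homotopy equivalence, because $K\to\Ob$ is one and homotopies act on $B_k$ by push-forward. So $B_k(\Ob)$ is contractible. \hfill$\square$

\medskip
Corollary \ref{c1} follows from Theorem \ref{t1} and the next lemma, whose second part is an elementary instance of the genericity of projections \cite{Ma}.

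\begin{lem}\label{lgen}
If $d=1$ and $e_1$ is regular, then {\rm(H)} holds. For every $\Omega$, the singular directions form a closed set of measure zero.
\end{lem}

\begin{proof}
A component of a slice is a set $A=[a,b]\times\{z\}$ with $a\le b$. Let $A'$ be the compact set of points of $A\cap\partial\Omega$ where $\nu_1=0$. Since $e_1$ is regular, there is a vector $w$ with $w\cdot\nu>0$ on $A'$.

At any other point of $A\cap\partial\Omega$, the line crosses $\partial\Omega$ transversally. Such a point is an end point of $A$, we have $a<b$, and $(x_1-\frac{a+b}2)\nu_1>0$ there. Choose $x^0$ so that
$$X_{x^0}=\alpha_1\Big(x_1-\frac{a+b}2\Big)e_1+\eps w\quad\text{on }A .$$
For small $\eps>0$ we get $X_{x^0}\cdot\nu>0$ on $A\cap\partial\Omega$. This proves (H).

By Carath\'eodory's theorem, at most $N$ points of tangency are needed in the definition of a singular direction. So the singular set is closed, by compactness.

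Let $e$ be singular, with points of tangency $\xi+t_je$ and normals $\nu^j$, $j=1,\dots,l$, where $l$ is minimal. Then $l\ge2$ and the $t_j$ are distinct. Up to a factor there is exactly one linear relation $\sum_j\theta_j\nu^j=0$, and all $\theta_j$ are positive. It follows that $w=\sum_j\theta_jt_j\nu^j$ is nonzero. It is also orthogonal to $e$.

Let $\varrho$ be a smooth defining function of $\Omega$ with $\nabla\varrho=\nu$ on $\partial\Omega$. On $\R^N\times S^{N-1}\times\R^l$, consider the functions $f_j(\xi,e,t)=\varrho(\xi+t_je)$. At our point, $df_j=\nu^j\cdot(d\xi+t_j\,de)$. These forms are linearly independent. Indeed, a relation between them would be a multiple of $\sum_j\theta_j\,df_j=w\cdot de$, which is not zero.

So our point lies on the smooth manifold where all $f_j$ vanish and the $df_j$ are independent. On the tangent space of this manifold at our point, $w\cdot de=0$. Thus $e$ is a critical value of the projection of this manifold to $S^{N-1}$. Sard's theorem, applied for each $l\le N$, ends the proof.
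\end{proof}

\section{Some properties of the solutions of (1)}

The solution given by Theorem \ref{t1} is bounded, by \cite[Theorem 2]{FGK}. We do not claim that it is positive everywhere, since the strong maximum principle fails for this operator \cite{V2}.

We first show that the topological assumption of Theorem \ref{t1} cannot be removed. The following statement is the obstruction of \cite{FGK}, in a form valid for all weak solutions at the critical exponent.

\begin{prop}\label{p1}
A solution of (\ref{P}) that vanishes outside an admissible set is zero. In particular, (\ref{P}) has no nontrivial solution if $\Ob$ is admissible, for example if $\Omega$ is a ball.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lpoh}, whose proof gives (\ref{inward}) and (\ref{deriv}) for $\mu=0$ too. Put
$$R_i=\frac{|\partial_iu_s|^{p_i}-|\partial_iu|^{p_i}}{p_i}-|\partial_iu|^{p_i-2}\partial_iu\,(\partial_iu_s-\partial_iu)\ge0 .$$
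Since $E(u_s)=E(u)$, the equation and (\ref{deriv}) with $b=q$ give
$$\sum_i\int R_i=-\int u^{q-1}(u_s-u)=o(s).$$
By (\ref{inward}), $u_s=0$ in the layer $\Omega_s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\kappa s\}$. There $R_i=(1-1/p_i)|\partial_iu|^{p_i}$. So $\int_{\Omega_s}|\partial_iu|^{p_i}=o(s)$, while $|\Omega_s|=O(s)$.

Test (\ref{P}) with $\zeta_s=\min\big(1,\operatorname{dist}(\cdot,\partial\Omega)/(\kappa s)\big)$. This gives
$$\int_\Omega u^{q-1}\zeta_s\le\frac1{\kappa s}\sum_i\Big(\int_{\Omega_s}|\partial_iu|^{p_i}\Big)^{1-\frac1{p_i}}|\Omega_s|^{\frac1{p_i}}\longrightarrow0\qquad\text{as }s\downarrow0 .$$
Hence $u=0$.
\end{proof}

In $\R^N$, the nontrivial solutions lie outside a ball of $L^{p^*}$ \cite{ER}, but they can be rescaled so as to converge weakly to zero. Under (H), this cannot happen in $\Omega$ at bounded energy.

\begin{prop}\label{p2}
Assume {\rm(H)}. For every $L>0$ there is $\tau_0>0$ such that every nontrivial solution of (\ref{P}) with $J(u)\le L$ satisfies $\|u\|_{L^1(\Omega)}\ge\tau_0$. Consequently, the set of these solutions is weakly compact in $W$.
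\end{prop}

\begin{proof}
Nontrivial solutions belong to $\cN$, so the set is bounded by (\ref{bds}). If a sequence in it tended to $0$ in $L^1$, it would tend to $0$ in $L^r$. The proof of the Main Lemma, with Proposition \ref{p1} in place of Lemma \ref{lpoh}, would then give a contradiction.

A weak limit $u$ of such solutions solves (\ref{P}), by the argument of Lemma \ref{ldef}. It is nontrivial by what we have just proved. Finally, $J(u)=\sum_i(1/p_i-1/q)E_i(u)\le L$ by lower semicontinuity.
\end{proof}

\begin{remark}
We do not know whether (H) can be dropped from Theorem \ref{t1}. It is used only in the Main Lemma. For $d=1$ it excludes at most a closed null set of orientations of $\Omega$. For $d\ge2$ it is a real restriction on the slices.
\end{remark}

\end{document}
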